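\documentclass[11pt]{article}
\usepackage[colorlinks=false]{hyperref}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{enumitem, bm}

\title{On the feedback capacity of the two-user union channel:\\ a reduction to the binary case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\va}{\bm{a}}
\newcommand{\vb}{\bm{b}}
\newcommand{\vv}{\bm{v}}
\newcommand{\al}{\alpha}
\newcommand{\ta}{\theta}
\newcommand{\la}{\lambda}
\newcommand{\pr}[1]{\operatorname{Pr}\left({#1}\right)}
\newcommand{\nsq}[1]{\lVert {#1}\rVert^2}
\newcommand{\sset}[1]{\left\{#1\right\}}

\begin{document}

\maketitle

\begin{abstract}
  Jiang, Polyanskii and Vorobyev found the average capacity of the two-user union channel with complete feedback for every input alphabet. Their argument solves a constrained entropy maximization in many variables and then computes the concave envelope of the solution. We prove the same theorem without either step. All that is needed is one linear inequality between entropy and collision probability, which we obtain by a short induction on the size of the alphabet. The induction rests on the concavity property of the binary entropy function that already settles the case of two symbols.
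\end{abstract}

\section{Introduction}

In the \emph{two-user union channel} of Chang and Wolf~\cite{CW}, two senders each pick a symbol from $[q] := \sset{1,\dots,q}$, where $q\ge 2$. If they pick $x_1$ and $x_2$, the receiver sees the set $\sset{x_1,x_2}$, and so learns which symbols were sent but not who sent which. The channel has \emph{complete feedback} if each sender may base every symbol on all earlier outputs as well as on that sender's own message.

Suppose that the two messages are independent and uniform on sets of sizes $\lceil e^{nR_1}\rceil$ and $\lceil e^{nR_2}\rceil$. The pair $(R_1,R_2)$ is \emph{achievable} if $n$ uses of the channel with complete feedback let the receiver recover both messages with error probability tending to $0$ as $n\to\infty$. The \emph{capacity region} $\cE_f$ is the closure of the set of achievable pairs, and the \emph{average capacity} is
\[
  R(\cE_f) := \sup\sset{\tfrac12(R_1+R_2) : (R_1,R_2)\in\cE_f}.
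\]
Since we shall vary $q$, we measure all rates and entropies in nats. Division by $\ln q$ converts them to the $q$-ary units of~\cite{JPV}.

Feedback can enlarge the capacity region already for $q=2$, as Gaarder and Wolf~\cite{GW} discovered. Cover and Leung~\cite{CL} gave an inner bound for general multiple-access channels, and Willems~\cite{W82} proved a matching converse for a class that contains the union channel. The resulting description of $\cE_f$ is the starting point of~\cite{JPV}, and it is the only result that we quote without proof.

\begin{theorem}[Cover and Leung~\cite{CL}, Willems~\cite{W82}]\label{region}
  The region $\cE_f$ is the closed convex hull of the pairs $(R_1,R_2)$ of nonnegative numbers such that
  \[
    R_1\le H(X_1\mid U),\qquad R_2\le H(X_2\mid U),\qquad R_1+R_2\le H(\sset{X_1,X_2})
  \]
  for some random variable $U$ with finitely many values and some $[q]$-valued random variables $X_1,X_2$ that are independent given $U$.
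\end{theorem}

To extract a number from Theorem~\ref{region}, one still has to optimize over $U,X_1,X_2$. This was done by Willems~\cite{W84} for $q=2$, by Vinck, Hoeks and Post~\cite{VHP} for $q\ge6$, and by Jiang, Polyanskii and Vorobyev~\cite[Theorem 4]{JPV} for all $q$. Table~\ref{values} lists the first few values.

\begin{table}[t]
  \centering
  \begin{tabular}{c|c|c|c|c|c}
    \hline
    $q$ & 2 & 3 & 4 & 5 & 6 \\ \hline
    $R(\cE_f)/\ln q$ & 0.79113 & 0.81510 & 0.83044 & 0.84130 & 0.84959 \\ \hline
  \end{tabular}
  \caption{The average capacity in $q$-ary units, as reported in~\cite{JPV}.}\label{values}
\end{table}

The proof in~\cite{JPV} has two analytic stages. The first finds the largest joint entropy of two independent random variables that agree with a prescribed probability. It uses symmetrization, Lagrange multipliers, and a further optimization over the multiplicities of the coordinates of a critical point. The second finds the concave envelope of this maximum, using its convex--concave shape and the solution of a tangency equation. We replace both stages by the following lemma. For a probability vector $\va$, we write $H(\va)$ for its entropy and $\nsq{\va} := \sum a_i^2$ for its collision probability.

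\begin{lemma}\label{key}
  Let $\la_2 := \frac12$ and $\la_q := \frac{(q-1)\ln(q-1)}{q(q-2)}$ for $q\ge3$. The sequence $(\la_q)$ is decreasing, and every probability vector $\va$ on $[q]$ satisfies
  \[
    H(\va)\le \ln q-\la_q\left(q\nsq{\va}-1\right).
  \]
  Equality holds for the uniform vector and for $\left(1-\frac1q,\frac{1}{q(q-1)},\dots,\frac{1}{q(q-1)}\right)$.
\end{lemma}

The inequality itself is known. It says that the uniform vector minimizes the free energy of the Curie--Weiss--Potts model at the critical inverse temperature $2q\la_q$; see Ellis and Wang~\cite{EW}, and Dey and Kang~\cite{DK} for a recent use. It also follows from Achlioptas and Naor~\cite[Proposition 10, Lemma 11 and Section 5]{AN}, who combine a Lagrange multiplier argument like that of~\cite{JPV} with the sign of a third derivative. The full trade-off between entropy and collision probability was described by Harremo\"es and Tops{\o}e~\cite{HT}.

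Our contribution is a proof of Lemma~\ref{key} with no optimization over the simplex, together with the observation that the capacity theorem needs nothing more. We split off the most likely symbol, apply induction to the remaining ones, and are left with an inequality for two symbols. That inequality goes back to Hoeffding~\cite{H} (see also Kearns and Saul~\cite{KS} and Ordentlich and Weinberger~\cite{OW}). We derive it in a few lines from the concavity of binary entropy as a function of collision probability, a property familiar from the case $q=2$~\cite{W84,TU}. Splitting off one symbol is a standard device, used for instance in~\cite{MJTNW}, but we have not seen it applied to Lemma~\ref{key}.

Section~\ref{capacity} deduces the capacity theorem from Lemma~\ref{key}. The choice of inputs, the bound on the output entropy and the final comparison at an endpoint follow~\cite{JPV}, and are proved in full. Section~\ref{problems} raises two questions, and Appendix~\ref{proof of key} proves Lemma~\ref{key}.

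\section{Channel capacity with complete feedback}\label{capacity}

Let $h(x) := -x\ln x-(1-x)\ln(1-x)$. We use its Taylor expansion about $1/2$,
\begin{equation}\label{series}
  h(x) = \ln 2-\sum_{k\ge1}\frac{(2x-1)^{2k}}{2k(2k-1)},\qquad 0\le x\le1.
\end{equation}
For $\ta\in[1/q,1]$, define
\[
  \al := \frac1q+\sqrt{\left(1-\frac1q\right)\left(\ta-\frac1q\right)},\qquad
  \vv_\ta := \left(\al,\frac{1-\al}{q-1},\dots,\frac{1-\al}{q-1}\right),\qquad
  F(\ta) := 2H(\vv_\ta).
\]
The number $\al$ is chosen so that $\nsq{\vv_\ta} = \frac1q+\frac{q}{q-1}\left(\al-\frac1q\right)^2=\ta$.

\begin{definition}
  The \emph{concave envelope} $\hat F$ is the least concave function on $[1/q,1]$ with $\hat F\ge F$.
\end{definition}

The entropy of the output is controlled by the function
\[
  G(\ta) := h(\ta)+\ta\ln q+(1-\ta)\ln\binom q2,\qquad 0\le\ta\le1.
\]

\begin{lemma}\label{output}
  If $X_1,X_2$ are $[q]$-valued and $\pr{X_1=X_2}=\ta$, then $H(\sset{X_1,X_2})\le G(\ta)$, with equality when the law of $\sset{X_1,X_2}$ is invariant under permutations of $[q]$. The function $G$ increases strictly on $[0,2/(q+1)]$, and its maximum on $[0,1]$ is $G(2/(q+1))=\ln\binom{q+1}{2}$.
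\end{lemma}

\begin{proof}
  Given the total mass $\ta$ of the $q$ singletons, the entropy is largest when the singletons are equally likely and so are the $\binom q2$ pairs. This law has entropy $G(\ta)$, and it is uniform on all $\binom{q+1}2$ outputs when $\ta=2/(q+1)$. The rest follows because $G$ is strictly concave.
\end{proof}

\begin{theorem}[Jiang, Polyanskii and Vorobyev~\cite{JPV}]\label{main}
  Let $q\ge2$ and $I := [1/q,2/(q+1)]$. Then
  \begin{equation}\label{maxmin}
    R(\cE_f) = \tfrac12\max_{\ta\in I}\,\min\left(\hat F(\ta),G(\ta)\right).
  \end{equation}
  On $I$, the envelope $\hat F$ coincides with
  \[
    \Phi(\ta) := \begin{cases}
      F(\ta) & \text{if } q=2,\\
      2\ln q-\frac{2(q-1)\ln(q-1)}{q-2}\left(\ta-\frac1q\right) & \text{if } q\ge3.
    \end{cases}
  \]
  Moreover $R(\cE_f)=\frac12G(\ta^*)$, where
  \begin{enumerate}[nosep]
    \item for $q=2,3,4$, the number $\ta^*$ is the unique solution of $\hat F(\ta)=G(\ta)$ in $I$;
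    \item for $q\ge5$, we have $\ta^*=2/(q+1)$, so that $R(\cE_f)=\frac12\ln\binom{q+1}2$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  The function $\Phi$ is continuous, concave and decreasing on $[1/q,1]$, and
  \begin{equation}\label{upper}
    2H(\va)\le\Phi\left(\nsq{\va}\right)\quad\text{for every probability vector $\va$ on $[q]$}.
  \end{equation}
  For $q\ge3$ this is Lemma~\ref{key}, as $\Phi(\ta)=2\ln q-2\la_q(q\ta-1)$. For $q=2$, the vector $\va=(x,1-x)$ has $2\nsq{\va}-1=(2x-1)^2$, so \eqref{series} gives $\Phi(\ta)=2\ln2-\sum_{k\ge1}\frac{(2\ta-1)^k}{k(2k-1)}$ and equality in \eqref{upper}.

  Next, for each $\ta\in I$ there are $t\in[0,1]$ and $\ta'\in[1/q,1]$ such that
  \begin{equation}\label{mix}
    \ta=(1-t)/q+t\ta',\qquad \Phi(\ta)=(1-t)F(1/q)+tF(\ta').
  \end{equation}
  For $q=2$, take $t=1$ and $\ta'=\ta$. For $q\ge3$, take
  \[
    \ta' := \frac1q+\frac{(q-2)^2}{q(q-1)}\ge\frac1q+\frac{q-1}{q(q+1)}=\frac2{q+1},
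  \]
  where the inequality holds because $\left(\frac{q-1}{q-2}\right)^2\le4\le q+1$. Then $\vv_{1/q}$ and $\vv_{\ta'}$ are the two equality cases of Lemma~\ref{key}. Hence the affine function $\Phi$ agrees with $F$ at both ends of the interval $[1/q,\ta']\supseteq I$, which gives \eqref{mix}.

  Now \eqref{upper} yields $F\le\Phi$, and so $\hat F\le\Phi$, while \eqref{mix} yields $\hat F\ge\Phi$ on $I$. Thus $\hat F=\Phi$ on $I$.

  \medskip\noindent\textbf{Achievability:} Fix $\ta\in I$, and let $t,\ta'$ satisfy \eqref{mix}. Let $U$ be a random probability vector that is the uniform vector with probability $1-t$, and otherwise is $\vv_{\ta'}$ with its coordinates permuted uniformly at random. Given $U$, draw $X_1$ and $X_2$ independently from $U$. By \eqref{mix},
  \[
    \pr{X_1=X_2}=\ta,\qquad H(X_1\mid U)=H(X_2\mid U)=\tfrac12\Phi(\ta).
  \]
  The construction treats all symbols alike, so $H(\sset{X_1,X_2})=G(\ta)$ by Lemma~\ref{output}. Theorem~\ref{region} gives $R(\cE_f)\ge\frac12\min(\Phi(\ta),G(\ta))$.

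  \medskip\noindent\textbf{Converse:} Let $U,X_1,X_2$ be as in Theorem~\ref{region}, and let the random vectors $\va,\vb$ be the conditional laws of $X_1,X_2$ given $U$. Put
  \[
    \tau := \tfrac12\,\E\left(\nsq{\va}+\nsq{\vb}\right)\in[1/q,1],\qquad \ta := \min\left(\tau,\tfrac2{q+1}\right)\in I.
  \]
  By \eqref{upper}, Jensen's inequality and the monotonicity of $\Phi$,
  \[
    H(X_1\mid U)+H(X_2\mid U)\le\tfrac12\,\E\left(\Phi(\nsq{\va})+\Phi(\nsq{\vb})\right)\le\Phi(\tau)\le\Phi(\ta).
  \]
  Also $\pr{X_1=X_2}=\E(\va\cdot\vb)\le\tau$, so Lemma~\ref{output} gives $H(\sset{X_1,X_2})\le\max_{[0,\tau]}G=G(\ta)$. Therefore $\frac12(R_1+R_2)$ is at most the right side of \eqref{maxmin} for every pair listed in Theorem~\ref{region}, and hence throughout their closed convex hull. This proves \eqref{maxmin}.

  \medskip\noindent\textbf{The maximizer:} On $I$, the function $\Phi$ decreases and $G$ increases strictly, and $\Phi(1/q)=\ln q^2>\ln\binom{q+1}2\ge G(1/q)$. If $\Phi<G$ at $2/(q+1)$, the maximum in \eqref{maxmin} is thus attained at the unique point where the two graphs cross. Otherwise it equals $G(2/(q+1))$. Write $r := \frac{q-1}{q+1}$. By Lemma~\ref{key} for $q=2$, and with equality for $q\ge3$,
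  \[
    \Phi\left(\tfrac2{q+1}\right)-G\left(\tfrac2{q+1}\right)\le 2\ln q-2\la_qr-\ln\binom{q+1}2=\ln(1+r)-2\la_qr=:\Delta_q.
  \]
  The first four values are
  \begin{align*}
    \Delta_2&=\ln\tfrac43-\tfrac13<-0.04, & \Delta_3&=\ln\tfrac32-\tfrac23\ln2<-0.05,\\
    \Delta_4&=\ln\tfrac85-\tfrac9{20}\ln3<-0.02, & \Delta_5&=\ln\tfrac53-\tfrac{16}{45}\ln4>0.01.
  \end{align*}
  For $q\ge6$, we have $\ln(1+r)\ge r\ln2$ by concavity, and $2\la_q\le2\la_6=\frac5{12}\ln5<\ln2$ since $5^5<2^{12}$. Hence $\Delta_q>0$.
\end{proof}

\begin{remark}
  In~\cite{JPV} the envelope is taken on $[0,1]$, of the largest joint entropy $F^*(\ta)$ of two independent $[q]$-valued random variables that agree with probability $\ta$. This changes nothing on $I$. Indeed, $F^*\ge F$ on $[1/q,1]$ by the definition of $F$. On the other hand, the estimate in the converse with $U$ constant gives $F^*(\ta)\le\Phi(\max(\ta,1/q))$, and this upper bound is concave on $[0,1]$. So the envelope of $F^*$ also equals $\Phi$ on $I$. We never need to determine $F^*$ itself.
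\end{remark}

\begin{remark}
  The variable $U$ in the achievability argument takes at most $q+1$ values. It is the variable with $2q$ values used in~\cite{JPV}, after merging the values that lead to uniform inputs.
\end{remark}

\section{Open problems}\label{problems}

The converse above bounds only $R_1+R_2$, and for this it is enough to average the collision probabilities of the two senders. We do not know whether, for $q\ge3$, an equally short argument gives the maximum of an arbitrary weighted sum of the rates, and with it the whole boundary of $\cE_f$.

Our argument also says nothing new about codes that make no errors at all. For these, \cite{JPV} gives an explicit scheme and conjectures that the average capacity for $q=2$ is $0.78974$ bits, slightly below the value in Table~\ref{values}. It would be interesting to know whether the zero-error problem for larger alphabets can likewise be reduced to an inequality for two symbols.

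\appendix

\section{Proof of Lemma~\ref{key}}\label{proof of key}

\begin{proof}[Proof of Lemma~\ref{key}]
  With $s=\ln(q-1)$ we have $1/(2\la_q)=(\sinh s)/s$, read as $1$ when $s=0$. This increases with $s$, so $(\la_q)$ is decreasing.

  For a probability vector $\va$ of any length $m$, write $D(\va) := \ln m-H(\va)$ and $\chi(\va) := m\nsq{\va}-1\ge0$. We prove $D(\va)\ge\la_q\chi(\va)$ for vectors of length $q$ by induction on $q$. For $q=2$, keep only the first term of the sum in \eqref{series}. Both stated equality cases are then the uniform vector, for which $D=\chi=0$.

  Let $q\ge3$ and $p := 1/q$. Reorder the coordinates so that the first one, $x$, is at least $p$, and write $\va=(x,(1-x)\vb)$ with $\vb$ a probability vector of length $q-1$. From $H(\va)=h(x)+(1-x)H(\vb)$ and $\nsq{\va}=x^2+(1-x)^2\nsq{\vb}$ we get
  \begin{align*}
    D(\va)&=x\ln\frac xp+(1-x)\ln\frac{1-x}{1-p}+(1-x)D(\vb),\\
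    \chi(\va)&=\frac{(x-p)^2}{p(1-p)}+\frac{(1-x)^2}{1-p}\,\chi(\vb).
  \end{align*}
  Consequently
  \begin{equation}\label{split}
    D(\va)-\la_q\chi(\va)=g(x)+(1-x)\left(D(\vb)-\frac{1-x}{1-p}\,\la_q\,\chi(\vb)\right),
  \end{equation}
  where
  \[
    g(x) := x\ln\frac xp+(1-x)\ln\frac{1-x}{1-p}-c(x-p)^2,\qquad c := \frac{\la_q}{p(1-p)}=\frac{1}{1-2p}\ln\frac{1-p}{p}.
  \]
  The last term in \eqref{split} is nonnegative by the induction hypothesis, since $1-x\le1-p$ and $\la_q\le\la_{q-1}$.

  It remains to show that $g\ge0$. Expanding, with $\ln\frac{1-p}p=c(1-2p)$, gives
  \[
    g(x)=c\,x(1-x)-h(x)-\ln(1-p)-cp^2.
  \]
  As $x(1-x)$ is affine in $(2x-1)^2$, the series \eqref{series} shows that $g(x)=\psi\left((2x-1)^2\right)$ for a convex function $\psi$ on $[0,1]$ that is smooth on $(0,1)$. From the definition of $g$ we have $g(p)=g'(p)=0$. Because $p\ne1/2$, both $\psi$ and $\psi'$ vanish at $(2p-1)^2$. By convexity $\psi\ge0$, which completes the induction.

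  Finally $g(1-p)=g(p)=0$, so \eqref{split} vanishes when $\vb$ is uniform and $x$ is $p$ or $1-p$. These are the two stated equality cases.
\end{proof}

\end{document}
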